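\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the second neighborhood theorem\\ for tournaments missing a matching and a star}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dara, Francis, Jacob and Narayanan proved that if $H$ is an oriented graph without a sink and $H-z$ is a tournament missing a matching, then some vertex has at least as many second out-neighbors as out-neighbors in both $H-z$ and $H$. We give a short proof that uses only Farkas' lemma and double counting. We also shorten the proof of their theorem on almost bipartite graphs.
\end{abstract}

\section{Introduction}

An \emph{oriented graph} is a finite nonempty digraph with no loops, parallel arcs or opposite arcs. We write $N^+(v)$ and $N^{++}(v)$ for the sets of vertices at directed distance exactly one and exactly two from $v$. Likewise, $N^-(v)$ and $N^{--}(v)$ are the sets of vertices from which $v$ is at distance exactly one and exactly two. A \emph{Seymour vertex} is a vertex $v$ with $|N^{++}(v)|\ge |N^+(v)|$. An oriented graph is a \emph{tournament missing a matching} if each vertex is non-adjacent to at most one other vertex.

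We prove the main theorem of Dara, Francis, Jacob and Narayanan \cite[Theorem~6 of the arXiv version]{DFJN}. They assume that $H$ has no sink. We need this only at $z$.

\begin{theorem}\label{main}
Let $H$ be an oriented graph and let $z$ be a vertex of $H$ that is not a sink. If $D=H-z$ is a tournament missing a matching, then some vertex of $D$ is a Seymour vertex of both $D$ and $H$.
\end{theorem}

The two consequences drawn in \cite{DFJN} follow at once.
\begin{itemize}
\item \emph{An oriented graph whose missing edges can be partitioned into a matching and a star has a Seymour vertex.} A sink is a Seymour vertex. If there is no sink, take $z$ to be the center of the star.
\item \emph{A tournament missing a matching that has no sink has two Seymour vertices.} Apply the theorem with any $z$ to find one. Then apply it with that vertex as $z$.
\end{itemize}

\paragraph{Previous work.}
Seymour conjectured that every oriented graph has a Seymour vertex. Fisher \cite{Fisher} proved this for tournaments using Farkas' lemma. Havet and Thomass\'e \cite{HT} gave a proof by median orders, and used ``sedimentation'' of these orders to find two Seymour vertices in a tournament without a sink. Fidler and Yuster \cite{FY} treated tournaments missing a matching or a star; Ghazal \cite{Gh12,Gh15} corrected the star case and extended both results. The proof of Theorem~\ref{main} in \cite{DFJN} builds on this work. It analyzes the paths and cycles of a dependency digraph on the missing edges, shows that the cycles give modules, chooses an extremal ``safe'' completion to a tournament, and sediments median orders that respect the modules.

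In 2026 the full conjecture was proved by OpenAI \cite{OAI}. Bourneuf, Charbit, Coulomb and Thomass\'e \cite{BCCT} then gave a shorter proof. It combines the minimal-counterexample reduction \cite[Lemma~2.2]{OAI} with an induction over extremal oriented supergraphs, using Hall's theorem and submodularity. These proofs give the first consequence above. The second is announced in \cite{BCCT}, without proof, for all oriented graphs with no sink. The theorems of \cite{OAI,BCCT} do not assert a common Seymour vertex of $H-z$ and $H$.

\paragraph{What is new.}
The contribution is the proof of Theorem~\ref{main} in Section~\ref{sec:main}. Its only outside ingredient is Farkas' lemma. It assumes no case of Seymour's conjecture, not even the tournament case. It uses no median orders, completions or modules, and no induction or minimal counterexample.

We follow Fisher's plan of weighting the vertices by a solution of a skew-symmetric system and double counting. There are two additions. First, we prove Fisher's inequality with correction terms for the missing edges, chosen so that the losses are paid for by the gains when we sum over all vertices. This handles the matching. Second, we choose the weights to satisfy one strict inequality at an out-neighbor of $z$. This handles the star.

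Section~\ref{sec:deg} is independent of the rest. It shortens the proof of the other theorem of \cite{DFJN}.

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Let $V=V(D)$, and fix $u\in V$ with $z\to u$. All neighborhoods are taken in $D$ unless we say otherwise. Put $R(v)=N^+(v)\cup N^{++}(v)$, and note that $v\notin R(v)$. For a function $f$ on $V$ and a set $X\subseteq V$, write $f(X)=\sum_{v\in X}f(v)$.

\subsection*{Ties}

Say that $a$ \emph{beats} $b$ if there is a vertex $x$, called a \emph{witness}, with $a\to x$ and $x\notin R(b)$. No vertex beats itself. Two vertices are \emph{tied} if each beats the other. The following facts are variants of observations on missing edges in \cite{FY}.

\begin{lemma}\label{ties}
Let $a,b\in V$.
\begin{enumerate}
\item[(a)] If $a\to b$, then $a$ beats $b$ and $b$ does not beat $a$.
\item[(b)] If $a$ beats $b$, then $b\in R(a)$.
\item[(c)] If $a$ and $b$ are tied, then the witness that $a$ beats $b$ is unique.
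\end{enumerate}
\end{lemma}

\begin{proof}
(a) The vertex $b$ is a witness that $a$ beats $b$, and $N^+(b)\subseteq R(a)$.

(b) By (a), we may assume that $a$ and $b$ are non-adjacent. A witness $x$ then differs from $a$ and $b$, so it is adjacent to $b$. Since $x\notin N^+(b)$, we have $a\to x\to b$.

(c) Fix $y$ with $b\to y$ and $y\notin R(a)$, and let $x$ be any vertex with $a\to x$ and $x\notin R(b)$. Then $x\ne y$. An arc $x\to y$ would put $y$ in $R(a)$, and an arc $y\to x$ would put $x$ in $R(b)$. So $x$ is the unique non-neighbor of $y$.
\end{proof}

By (a), tied vertices are non-adjacent. Hence a vertex $y$ is tied with at most one vertex. If there is one, we call $y$ \emph{tied} and denote its partner by $y'$. For $x\in V$, let
\[
Y_x=\{y\in V:\ y\text{ is tied},\ y'\to x,\ x\notin R(y)\}.
\]
By (c), \emph{the sets $Y_x$ are pairwise disjoint.}

\subsection*{Weights}

Define a skew-symmetric $V\times V$ matrix $K$ by
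\[
K(a,b)=[a\text{ beats }b]-[b\text{ beats }a],
\]
where a bracket is $1$ if the statement holds and $0$ otherwise. There is a vector $p\in\mathbb R^V$ with
\begin{equation}\label{eq:p}
p\ge0,\qquad Kp\ge0,\qquad p(u)+(Kp)(u)>0.
\end{equation}
Indeed, let $e_u$ be the unit vector at $u$. Farkas' lemma says that either some $p\ge0$ satisfies $Kp\ge e_u$, or some $p\ge0$ satisfies $K^{\mathsf T}p\le0$ and $e_u^{\mathsf T}p>0$. Since $K^{\mathsf T}=-K$, both alternatives give \eqref{eq:p}. (This property of skew-symmetric matrices is due to Tucker \cite{Tucker}.)

Put $m(y)=\min\{p(y),p(y')\}$ if $y$ is tied, and $m(y)=0$ otherwise. A tournament has no ties, and in that case the next lemma gives Fisher's inequality $p(N^{--}(x))\ge p(N^-(x))$.

\begin{lemma}\label{local}
For every $x\in V$ there is a vertex $w=w_x$ such that $x\notin R(w)$, either $w=x$ or $p(w)>0$, and
\begin{equation}\label{eq:local}
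p(N^{--}(x))-p(N^-(x))\ \ge\ (Kp)(w)+m(x)-m(Y_x).
\end{equation}
\end{lemma}

\begin{proof}
Write $A=N^-(x)$, $B=N^{--}(x)$, $C=V\setminus(A\cup B\cup\{x\})$ and $Y=Y_x$. Then $Y$ is the set of vertices of $C$ that are tied with a vertex of $A$. Let
\[
S=\{c\in C\setminus Y: p(c)>0\}\ \cup\ \{c\in Y:p(c)>p(c')\}.
\]
If $S=\emptyset$, take $w=x$. Otherwise take $w\in S$ with $\sum_{c\in S}K(w,c)p(c)\le0$. Such a vertex exists because $p>0$ on $S$ and, by skew-symmetry, $\sum_{s,c\in S}p(s)K(s,c)p(c)=0$. In both cases $x\notin R(w)$.

We split the sum $(Kp)(w)=\sum_v K(w,v)p(v)$ into four parts.
\begin{enumerate}
\item \emph{The set $S$ contributes at most $0$,} by the choice of $w$.

\item \emph{The set $C\setminus S$ contributes at most $p(C\setminus S)=m(Y\setminus S)$,} by the definition of $S$.

\item \emph{The set $A$ contributes at most $-p(A)+m(Y\cap S)$.} Every $a\in A$ beats $w$, with witness $x$. So $K(w,a)=-1$ unless $w$ is tied and $a=w'$. In that case $K(w,a)=0$, $w\in Y\cap S$ and $p(a)=m(w)$.

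\item \emph{The set $B\cup\{x\}$ contributes at most $p(B)-m(x)$.} Lemma~\ref{ties}(b) gives $K(w,x)\le0$, which suffices if $x$ is not tied. If $x$ is tied, then $x'\in B$, again by Lemma~\ref{ties}(b). If $w=x$, then $K(w,x')=0$, so the contribution is at most $p(B)-p(x')$. If $w\ne x$, then $w\notin A\cup\{x,x'\}$, so $x\to w$ and the contribution is at most $p(B)-p(x)$.
\end{enumerate}
Adding these bounds gives $(Kp)(w)\le p(B)-p(A)-m(x)+m(Y)$, which is \eqref{eq:local}.
\end{proof}

\subsection*{Double counting}

Let $\delta(v)=|N^{++}(v)|-|N^+(v)|$. On passing from $D$ to $H$, a vertex of $D$ keeps all its second out-neighbors and gains at most one out-neighbor, namely $z$. So any vertex with $\delta(v)>0$ proves the theorem, and we may assume that $\delta\le0$ everywhere.

Sum \eqref{eq:local} over all $x\in V$. The sets $Y_x$ are disjoint, so $\sum_x m(Y_x)\le\sum_x m(x)$. Therefore
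\[
0\ \ge\ \sum_{v}p(v)\delta(v)
\ =\ \sum_x\bigl(p(N^{--}(x))-p(N^-(x))\bigr)
\ \ge\ \sum_x (Kp)(w_x)\ \ge\ 0.
\]
It follows that $\delta$ vanishes wherever $p$ is positive, and that $(Kp)(w_x)=0$ for every $x$.

Take $v=w_u$. If $v\ne u$, then $p(v)>0$ by Lemma~\ref{local}. If $v=u$, then $(Kp)(u)=0$, so $p(v)>0$ by \eqref{eq:p}. Hence $\delta(v)=0$, and $v$ is a Seymour vertex of $D$.

If there is no arc from $v$ to $z$, then $v$ is also a Seymour vertex of $H$. Otherwise $v\to z\to u$. Then $u\ne v$ because $H$ is oriented, and $u\notin R(v)$ by Lemma~\ref{local}. So in $H$ the vertex $v$ gains the second out-neighbor $u$ along with the out-neighbor $z$, and it is again a Seymour vertex of $H$. This proves Theorem~\ref{main}. \qed

\section{Almost bipartite graphs}\label{sec:deg}

A graph is \emph{$2$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most two. Deleting such vertices one at a time shows that a $2$-degenerate graph on $n\ge2$ vertices has at most $2n-3$ edges.

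\begin{theorem}[\cite{DFJN}]\label{deg}
Let $G$ be an oriented graph whose vertex set is partitioned into an independent set $I$ and a set $P$ that induces a $2$-degenerate underlying graph. Then $G$ has a Seymour vertex.
\end{theorem}

We use the arc count of \cite{DFJN}, and Case~2 below is their argument. The change is in Case~1, where we include $v$ itself when applying the bound $2n-3$. This removes their case analysis and their use of the Kaneko--Locke theorem on minimum out-degree at most six \cite{KL}.

\begin{proof}
Suppose that $G$ has no Seymour vertex, and let $d$ be its minimum out-degree. A sink is a Seymour vertex, and so is a vertex of out-degree one in a graph with no sink. Thus $d\ge2$. Choose a vertex $v$ of out-degree $d$, in $I$ if possible. Put
\[
X=N^+(v)\cap P,\quad Y=N^+(v)\cap I,\quad X_2=N^{++}(v)\cap P,\quad Y_2=N^{++}(v)\cap I,
\]
and let $x,y,x_2,y_2$ be the sizes of these sets. Then $x+y=d$ and $x_2+y_2\le d-1$.

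If $Y\ne\emptyset$, then $v\notin I$. By the choice of $v$, every vertex of $Y$ then has at least $d+1$ out-neighbors, all in $X\cup X_2$. In particular $x+x_2\ge2$, whether or not $Y$ is empty.

Let $e$ be the number of arcs inside $X\cup X_2$. Counting the arcs with tail in $X\cup Y$ gives
\[
dx+(d+1)y\le e+xy+xy_2+yx_2.
\]
Substituting $y_2\le d-1-x_2$ and $d=x+y$, we obtain
\begin{equation}\label{eq:count}
y^2+y+x\le e+x_2(y-x).
\end{equation}

\emph{Case 1: $v\in P$.} The set $X\cup X_2\cup\{v\}\subseteq P$ spans at least $e+x$ arcs, so $e+x\le2(x+x_2+1)-3$. Now \eqref{eq:count} gives $y^2+y+1\le x_2(y-x+2)$. Hence $y-x+2>0$, and since $x_2\le y+x-1$,
\[
y^2+y+1\le(y+x-1)(y-x+2)=y^2+y-(x-1)(x-2).
\]
This is impossible, because $(x-1)(x-2)\ge0$ for every integer $x$.

\emph{Case 2: $v\in I$.} Here $y=0$, $x=d$ and $e\le2(d+x_2)-3$. So \eqref{eq:count} gives $(d-2)x_2\le d-3$, which forces $x_2=0$. Thus all out-neighbors of vertices of $X$ lie in $X\cup Y_2$.

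Since $X$ spans fewer than $2d$ arcs, some $a\in X$ has at most one out-neighbor in $X$. As $y_2\le d-1$, the vertex $a$ has out-degree exactly $d$, and $N^+(a)=Y_2\cup\{b\}$ for some $b\in X$. The vertex $b$ has at most $d-1$ out-neighbors in $X$, so $b\to t$ for some $t\in Y_2$. Then $a\to t$, and $N^+(t)$ is disjoint from $Y_2\cup\{b\}=N^+(a)$. Hence $|N^{++}(a)|\ge|N^+(t)|\ge d$, and $a$ is a Seymour vertex, a contradiction.
\end{proof}

\end{document}
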